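\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}

\title{A capacity criterion for the slow points of Gaussian wavelet series and the critical case for fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the set of points where a Gaussian wavelet series obeys a prescribed modulus of continuity hits a compact set with probability comparable to a capacity. We deduce the smallest slow constant, the Hausdorff dimension of the set of points with a given slow constant, and a series test which settles the critical case. For the fractional Brownian motion, the capacity is a Riesz capacity, and we find the exact logarithmic correction to the critical modulus.
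\end{abstract}

\section*{Introduction}

At a fixed time, a Brownian motion $B$ follows the law of the iterated logarithm. Kahane discovered that there are nevertheless random times, the slow points, at which its increments are $O(\sqrt r)$, see \cite{Ka}. Davis \cite{Da} and Greenwood and Perkins \cite{GP} obtained the best constant,
\[
\inf_t\ \limsup_{r\to0^+}\frac{|B(t+r)-B(t)|}{\sqrt r}=1\quad\text{almost surely},
\]
and Perkins \cite{Pe} computed the associated Hausdorff dimensions. The critical case is more delicate. It was first examined by Davis and Perkins \cite{DP}, and Bass and Burdzy \cite{BB} later proved that no $t$ satisfies $|B(t+r)-B(t)|\le\sqrt r$ for all small $r$. These works rely on the Markov property.

Esser and Loosveldt \cite{EL} considered the series
\begin{equation}\label{eq:f}
f_h=\sum_{j\ge0}\sum_{k\in\Z}\xi_{j,k}\,2^{-hj}\psi(2^j\cdot-k),\qquad 0<h<1,
\end{equation}
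where $\psi$ is a wavelet and the $\xi_{j,k}$ are independent $\mathcal N(0,1)$ variables. Their main theorem provides ordinary, rapid and slow points in every interval, the last ones being points where the increments are $O(r^h)$. It applies to the fractional Brownian motion $B_h$, and it was extended to other Gaussian fields in \cite{DEL}. These results give neither the optimal constant nor the size of the set of slow points.

To our knowledge, the sharpest result without the Markov property is due to Khoshnevisan and Lee \cite{KL2}, and concerns the right increments of $B_h$. Let $\kappa(\theta)$ be the exponent, introduced in \cite{KL1}, for which
$\PP(|B_h(r)|\le\theta r^h\ \forall r\in[\eps,1])=\eps^{\kappa(\theta)+o(1)}$.
They prove that, for a compact set $E\subset(0,\infty)$, almost surely
\begin{equation}\label{eq:KL}
\kappa^{-1}(\underline{\dim}_M E)\le\inf_{t\in E}\ \limsup_{r\to0^+}\frac{|B_h(t+r)-B_h(t)|}{r^h}\le\kappa^{-1}(\dim_H E),
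\end{equation}
and that the points where the upper limit is at most $\theta$ form a set of dimension $1-\kappa(\theta)$. This was transferred to a generalized fractional Brownian motion in \cite{LTW}. The two sides of \eqref{eq:KL} differ in general, and estimates with an $o(1)$ in the exponent do not decide the critical case.

In this paper, we replace the statement of \cite{EL} on slow points by a necessary and sufficient condition. Given a compact set $E$ and a regular modulus $\omega(r)\ge cr^h$, the set $E$ contains a point where $f_h$ has modulus $\omega$ if and only if a certain capacity of $E$ is positive. This holds for two-sided and for one-sided increments. It follows that the right inequality in \eqref{eq:KL} is always an equality, that the infimum of the slow constants over $\R$ is attained, and that the Bass--Burdzy theorem holds for all the series \eqref{eq:f} and all fractional Brownian motions. For $B_h$, we also obtain the exact second-order term of the critical modulus. We do not revisit ordinary and rapid points.

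Several ideas are borrowed. Royen's correlation inequality and the second moment method are already applied to slow points in \cite{KL2}. Our upper bound for hitting probabilities is modelled on Lyons' theorem for percolation on trees \cite{Ly}, and the comparison of tree energy with Euclidean energy follows \cite{BP,PP}. Proposition \ref{prop:two} is a separation lemma in the spirit of Kesten \cite{Ke}. The main new ingredient is a family of small linear changes of the wavelet coefficients, which let us shrink, cut and glue sample paths while losing only a constant factor in probability.

Section \ref{sec:prelim} contains the statements, and Section \ref{sec:tools} gathers estimates on the wavelet expansion. We study a fixed point in Section \ref{sec:fixed} and random points in Section \ref{sec:random}. The results on wavelet series are proved in Section \ref{sec:proof}, and Section \ref{sec:fbm} deals with $B_h$. The letters $c,C$ denote positive constants which may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$.

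\section{Preliminaries and statement of the main results}\label{sec:prelim}

Let the real functions $\psi$ and $\widetilde\psi$ generate biorthogonal wavelet bases of $L^2(\R)$, possibly with $\psi=\widetilde\psi$. We assume that $\psi$ is $C^1$ and that $\psi,\psi',\widetilde\psi$ are $O((1+|s|)^{-N})$ for every $N$. This implies $\int\widetilde\psi(s)\,ds=\int s\widetilde\psi(s)\,ds=0$ \cite[Theorem 5.5.1]{Dau}. The Lemari\'e--Meyer wavelets and the $C^1$ Daubechies wavelets are examples. For $\lambda=(j,k)\in\Lambda=\Z^2$, set $t_\lambda=k2^{-j}$ and
\[
e_\lambda(s)=2^{-hj}\psi(2^js-k),\qquad e^*_\lambda(g)=2^{(1+h)j}\int g(s)\widetilde\psi(2^js-k)\,ds,
\]
so that $e_\lambda^*(e_\mu)=\delta_{\lambda\mu}$. For a sequence $x$, let $F_x=\sum_{\lambda\in\Lambda}x_\lambda(e_\lambda-e_\lambda(0))$. We write $F=F_\xi$, where $\xi=(\xi_\lambda)$ is a standard Gaussian sequence. Almost surely, $F$ is continuous and $f_h-F$ is $C^1$, see Section \ref{sec:tools}. When $\psi$ is a suitable multiple of the fractional primitive of order $h+\frac12$ of a Lemari\'e--Meyer wavelet, the assumptions hold and $F$ is the standard fractional Brownian motion $B_h$, see \cite{MST,EL}.

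We fix one of the two conventions
\[
\Delta g(t,r)=\max_\pm|g(t\pm r)-g(t)|\qquad\text{or}\qquad\Delta g(t,r)=|g(t+r)-g(t)|.
\]
All the statements and proofs hold for both. The \emph{slow constant} of $g$ at $t$ is $\Theta_g(t)=\limsup_{r\to0^+}r^{-h}\Delta g(t,r)$.

\begin{Def}
A function $\omega:(0,\infty)\to(0,\infty)$ is an \emph{admissible modulus}, with constant $A\ge1$, if for all $r,r'>0$
\[
\omega(r)\ge r^h/A,\qquad|\log\omega(r)-\log\omega(r')|\le A|\log r-\log r'|.
\]
\end{Def}

The slow, ordinary and rapid moduli of \cite{EL} and their multiples coincide near $0$ with admissible moduli. We study the sets
\begin{align*}
S_\omega&=\{t:\Delta F(t,r)\le\omega(r)\text{ for all }r\in(0,1]\},\\
U_\omega(g)&=\{t:\Delta g(t,r)\le\omega(r)\text{ for all small enough }r\}.
\end{align*}
For integers $m<n$, let $\cA_{m,n}(t,\omega)$ be the event that $\Delta F(t,r)\le\omega(r)$ for all $r\in[2^{-n},2^{-m}]$. For $m\ge n$, it is the sure event. Its probability is $p_{m,n}(t,\omega)$, and $p_n=p_{0,n}$. We omit $\omega$ when it is clear. Finally, let
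\[
\cK_\omega(s,t)=\sup\Big\{\frac1{p_n(t)}:n\in\Z,\ |s-t|<2^{-n}\Big\},\qquad M_n(\omega)=2^n\int_0^1p_n(t)\,dt,
\]
and $\Capa_\omega(E)=(\inf_\nu\iint\cK_\omega\,d\nu\,d\nu)^{-1}$, where $\nu$ ranges over the probability measures on $E$. Below, $X$ is either $f_h$ or $F$.

\begin{Thm}\label{thm:cap}
Let $\omega$ be admissible with constant $A$. For every compact set $E$ of diameter at most $1$,
\[
c\,\Capa_\omega(E)\le\PP(S_\omega\cap E\ne\emptyset)\le C\,\Capa_\omega(E),
\]
where $c,C$ depend only on $h,\psi,A$. Moreover, $U_\omega(X)\cap E$ is almost surely non-empty if $\Capa_\omega(E)>0$, and almost surely empty otherwise.
\end{Thm}

For $\theta,b>0$, let $\omega_{\theta,b}(r)=r^h\big(\theta+b/\log(e/r)\big)$ if $r\le1$, and $\omega_{\theta,b}(r)=(\theta+b)r^h$ if $r>1$.

\begin{Thm}\label{thm:slow}
There is a continuous decreasing bijection $\kappa$ of $(0,\infty)$ such that $M_n(\theta r^h)\asymp2^{n(1-\kappa(\theta))}$, locally uniformly in $\theta$. Let $\theta_c=\kappa^{-1}(1)$.
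\begin{enumerate}
\item[(a)] Almost surely, $\Theta_X(t)\ge\theta_c$ for every $t$. For each $\theta\ge\theta_c$, almost surely, for every non-empty open interval $I$, the set $\{t\in I:\Theta_X(t)=\theta\}$ is non-empty and has Hausdorff dimension $1-\kappa(\theta)$.
\item[(b)] Let $\omega$ be admissible with $\omega(r)=O(r^h)$ at $0$. Almost surely, $U_\omega(X)$ is dense if $\sum_{n\ge0}1/M_n(\omega)<\infty$, and empty otherwise. In particular, $U_{\theta_cr^h}(X)=\emptyset$.
\item[(c)] There is $b_c\in(0,\infty)$ such that, almost surely, $U_{\omega_{\theta_c,b}}(X)$ is empty for $b<b_c$ and dense for $b>b_c$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:fbm}
If $F=B_h$, then $\kappa$ is convex, $p_n(t,\theta r^h)\asymp2^{-n\kappa(\theta)}$, and the following holds.
\begin{enumerate}
\item[(a)] For compact sets $E$ of diameter at most $1$, $\PP(S_{\theta r^h}\cap E\neq\emptyset)$ is comparable to the capacity of $E$ for the kernel $|s-t|^{-\kappa(\theta)}$. For every non-empty compact set $E$, almost surely,
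\[
\inf_{t\in E}\Theta_{B_h}(t)=\kappa^{-1}(\dim_HE),\qquad\text{where }\kappa^{-1}(0)=\infty.
\]
\item[(b)] Let $\kappa'_+$ be the right derivative of $\kappa$. Almost surely, there is $t$ such that
\[
\Delta B_h(t,r)\le r^h\Big(\theta_c+\frac{b}{\log(e/r)}\Big)\quad\text{for all small }r
\]
if and only if $b>1/|\kappa'_+(\theta_c)|$.
\end{enumerate}
\end{Thm}

\begin{Rmk}
For the right increments of the Brownian motion, $\kappa(\theta)$ is the first Dirichlet eigenvalue of $-\frac12(u''-xu')$ on $(-\theta,\theta)$, see \cite{Br}. At $\theta_c=1$ the eigenfunction is $1-x^2$. Differentiating the eigenvalue with respect to the endpoints gives
\[
b_c=\frac{\sqrt e}4\int_{-1}^1(1-x^2)^2e^{-x^2/2}\,dx\approx0.41 .
\]
The theorem of \cite{BB} is the case $b=0$. In general we have no closed formula for $\kappa$, and we identify $b_c$ only for $B_h$.
\end{Rmk}

\section{Estimates on the wavelet expansion}\label{sec:tools}

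Until the end of Section \ref{sec:random}, constants depend only on $h,\psi,A$ and on the parameters indicated. Shifting the index $j$ shows that $2^{nh}F(2^{-n}\cdot)$ has the law of $F$, and $2^{nh}\omega(2^{-n}\cdot)$ is admissible with the same constant as $\omega$. We refer to this as \emph{scaling}.

\subsection{Deterministic estimates}

For $t\in\R$, $n\in\Z$ and $\lambda=(j,k)$, set $\rho_t(\lambda)=-\log_2\max(2^{-j},|t_\lambda-t|)$ and
\[
d_{t,n}(\lambda)=j-\rho_t(\lambda)+|\rho_t(\lambda)-n|=|j-n|+2\log_2^+\big(2^{\min(j,n)}|t_\lambda-t|\big).
\]
At most $C4^u$ indices satisfy $d_{t,n}\le u$, and
\begin{equation}\label{eq:d}
|d_{t,n}-d_{t,m}|\le|n-m|,\qquad|d_{t,n}-d_{t',n}|\le2\log_2(1+2^n|t-t'|).
\end{equation}
We also set $w_{t,n}=1+d_{t,n}$ and
\[
\Lambda_{t,n}=\{\lambda:\rho_t(\lambda)\ge n\},\qquad N_{t,n}(x)=\sup_\lambda\big(|x_\lambda|-d_{t,n}(\lambda)\big)_+ .
\]
If $R\ge1$ and $N_{t,n}(x)\le R$, then $|x|\le Rw_{t,n}$ coordinatewise.

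\begin{Lemma}\label{lem:sums}
Let $w=w_{t,n}$, $\ell\ge0$ and $|s-t|,|s'-t|\le2^{3-n}$. Then
\begin{gather}
\sum_{j>n+\ell}w_\lambda|e_\lambda(s)|+2^{-n-\ell}\sum_{j\le n+\ell}w_\lambda|e_\lambda'(s)|\le C(1+\ell)2^{-(n+\ell)h},\label{eq:s1}\\
\sum_\lambda w_\lambda|e_\lambda(s)-e_\lambda(s')|\le C2^{-nh}(2^n|s-s'|)^{h/2},\label{eq:s2}\\
\sup_{\R}\sum_{\lambda\in\Lambda_{t,n}}w_\lambda|e_\lambda|\le C2^{-nh},\label{eq:s3}\\
\sum_{\lambda\notin\Lambda_{t,n}}w_\lambda|e_\lambda(s)-e_\lambda(t)|\le C2^{n(1-h)}|s-t|\quad\text{if }|s-t|\le2^{-n}.\label{eq:s4}
\end{gather}
\end{Lemma}

\begin{proof}
By scaling, take $n=0$. We have $w_\lambda\le C(1+|j|)(1+|2^js-k|)$. By fast decay, the sums over $k$ of $w_\lambda|e_\lambda(s)|$ and of $2^{-j}w_\lambda|e'_\lambda(s)|$ are at most $C(1+|j|)2^{-hj}$. This gives \eqref{eq:s1}, and \eqref{eq:s2} follows by taking $2^{-\ell}\asymp|s-s'|$. On $\Lambda_{t,0}$ we have $j\ge0$ and $w_\lambda=1+j$, whence \eqref{eq:s3}. If $\lambda\notin\Lambda_{t,0}$, $j\ge0$ and $|s-t|\le\frac12$, then $|2^js-k|\ge2^{j-1}$, so the sum over these $k$ gains a factor $2^{-2j}$. The mean value theorem gives \eqref{eq:s4} for $|s-t|\le\frac12$, and \eqref{eq:s2} covers the other $s$.
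\end{proof}

Thus $F_x$ converges locally uniformly if $|x|\le Rw_{t,n}$, and its part with $j<0$ is $C^1$. Write $|g|_{t,n}=\sum_\lambda w_{t,n}(\lambda)|e^*_\lambda(g)|$. If $g$ is continuous, compactly supported and $|g|_{t,n}<\infty$, then $F_{e^*(g)}=g-g(0)$, since the expansion of $g$ converges to $g$ in $L^2$.

\begin{Lemma}\label{lem:cutoff}
Let $B\ge1$, and let $\chi$ be supported in $[-B,B]$ with $\|\chi\|_{C^2}\le B$. Set $\chi_{t,n}=\chi(2^n(\cdot-t))$, $g_\mu=\chi_{t,n}\,(e_\mu-e_\mu(t))$ and $w=w_{t,n}$. For $\ell\ge0$ and $2^L>6B$,
\[
|\chi_{t,0}|_{t,0}\le C_B,\qquad\sum_{\mu:\,j\le n+\ell}w_\mu|g_\mu|_{t,n}\le C_B8^\ell,\qquad\sum_{\mu\notin\Lambda_{t,n-L}}w_\mu|g_\mu|_{t,n}\le\frac{C_B}L .
\]
\end{Lemma}

\begin{proof}
Take $n=0$ and write $\chi$ for $\chi_{t,0}$. For a bounded $C^1$ function $u$, let
\[
\|u\|=\sup_{|s-t|\le3B}(|u(s)|+|u'(s)|)+\int|u(s)|(1+|s-t|)^{-6}ds .
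\]
We claim that
\begin{equation}\label{eq:comm}
\sum_\lambda w_\lambda\big|e^*_\lambda(\chi u)-\mathbf 1_{j>0}\,\chi(t_\lambda)e^*_\lambda(u)\big|\le C\|u\| .
\end{equation}
If $j\le0$ or $|t_\lambda-t|>2B$, the second term vanishes and $|e_\lambda^*(\chi u)|\le C\|u\|2^{(1+h)j}(1+|k-2^jt|)^{-6}$. These terms have a bounded weighted sum, because $|k-2^jt|>2^{j+1}$ when $j>0$. For the other $\lambda$, the moment condition allows us to apply $e_\lambda^*$ to
\[
(\chi(s)-\chi(t_\lambda))u(s)-\chi'(t_\lambda)u(t_\lambda)(s-t_\lambda).
\]
This function is bounded by $C\|u\||s-t_\lambda|^2$ if $|s-t_\lambda|\le B$, and by $C|u(s)|+C\|u\||s-t_\lambda|$ elsewhere. Its coefficient is therefore at most $C\|u\|2^{(h-2)j}$. There are $O(2^j)$ such indices at level $j$, with $w_\lambda\le C(1+j)$. As $h<1$, \eqref{eq:comm} follows.

Taking $u=1$ gives the first bound. Now take $u_\mu=e_\mu-e_\mu(t)$ with $\mu=(j,k)$, so that $e_\lambda^*(u_\mu)=\delta_{\lambda\mu}$. By fast decay,
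\[
\|u_\mu\|\le C\begin{cases}2^{(1-h)j}(1+|k-2^jt|)^{-3}&\text{if }j\le0,\\2^{-(1+h)j}|t_\mu-t|^{-3}&\text{if }j>0,\ |t_\mu-t|>6B,\\2^j&\text{otherwise.}\end{cases}
\]
In the first two cases, \eqref{eq:comm} gives $|g_\mu|_{t,0}\le C\|u_\mu\|$, and the sum of $w_\mu^2\|u_\mu\|$ over these indices is bounded. Every $\mu\notin\Lambda_{t,-L}$ is in one of these cases and has $w_\mu\ge L$. This proves the third bound. In the last case, there are $O(2^j)$ indices at level $j$, each with $w_\mu|g_\mu|_{t,0}\le C(1+j)2^j$. The second bound follows.
\end{proof}

\subsection{Gaussian estimates}

We use two classical facts about a centered Gaussian measure on $\R^d$. It is log-concave \cite{Pr}, and it satisfies Royen's inequality \cite{Ro}: $\PP(\mathcal C\cap\mathcal C')\ge\PP(\mathcal C)\PP(\mathcal C')$ for closed symmetric convex sets. By monotone approximation, $\varphi\mapsto p_{m,n}(t,\varphi)$ is log-concave, and Royen's inequality applies to the events $\cA_{m,n}$ and to the sublevel sets of finite sums of the $N_{t,n}$.

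\begin{Lemma}\label{lem:N}
There is $C_0$ such that $\EE\exp\big(\frac18\sum_{i=n-\ell}^{n-1}N_{t,i}(\xi)\big)\le C_0^\ell$ for all $t,n$ and $\ell\ge0$.
\end{Lemma}

\begin{proof}
Let $d_\lambda$ be the minimum of $d_{t,i}(\lambda)$ over these $i$, and let $u_\lambda=(|\xi_\lambda|-d_\lambda)_+$. Since $d_{t,i}(\lambda)$ is a constant plus $|\rho_t(\lambda)-i|$, we have $\sum_i(|\xi_\lambda|-d_{t,i}(\lambda))_+\le2u_\lambda(u_\lambda+1)$. Hence $\sum_iN_{t,i}\le2\sum_\lambda u_\lambda(u_\lambda+1)$. The $u_\lambda$ are independent, $\EE e^{u_\lambda(u_\lambda+1)/4}\le1+Ce^{-d_\lambda^2/8}$, and $\sum_\lambda e^{-d_\lambda^2/8}\le C\ell$.
\end{proof}

We fix $R_0\ge1$ such that $\PP(N_{t,n}\le R_0)\ge\frac12$ for all $t,n$. By Royen's inequality, intersecting $\cA_{m,n}$ with such an event costs at most a factor $2$.

\begin{Lemma}\label{lem:change}
Let $\xi$ be a standard Gaussian sequence on a countable index set, with weights $w\ge1$. Let the matrix $T$ and the sequence $b$ satisfy
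\[
\|T\|_w:=\sum_{\lambda,\mu}w_\lambda|T_{\lambda\mu}|w_\mu\le\tfrac12,\qquad\sum_\lambda w_\lambda|b_\lambda|\le R.
\]
For every Borel set $\mathcal B$,
\[
\PP(|\xi|\le Rw,\ \xi+T\xi+b\in\mathcal B)\le2e^{3R^2}\,\PP(\xi\in\mathcal B).
\]
\end{Lemma}

\begin{proof}
Assume first that $T$ and $b$ have finitely many non-zero entries, and set $z=T\xi+b$. The trace norm of $T$ is at most $\frac12$, so $\det(\mathrm{Id}+T)\ge\frac12$. For $\Phi\ge0$, a change of variables gives
\[
\EE\Phi(\xi)=\det(\mathrm{Id}+T)\,\EE\big[\Phi(\xi+z)e^{-\langle\xi,z\rangle-\|z\|_2^2/2}\big].
\]
If $|\xi|\le Rw$, then $\sum w_\lambda|z_\lambda|\le\frac32R$, so the exponential is at least $e^{-3R^2}$. Thus $\EE[\Phi(\xi+z);|\xi|\le Rw]\le2e^{3R^2}\EE\Phi(\xi)$. For $\Phi$ bounded and continuous in the product topology, truncation and dominated convergence extend this to all $T$ and $b$. This inequality between two finite measures then holds on all Borel sets.
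\end{proof}

\section{Slow behavior at a fixed point}\label{sec:fixed}

By \eqref{eq:s2}, the event $\cA_{n,n+1}(t)$ contains $\{|\xi|\le\eps w_{t,n}\}$ for some $\eps>0$ depending on $A$. The probability of this box is bounded below uniformly in $t,n$. With Royen's inequality, we get
\begin{equation}\label{eq:super}
p_{n,n+1}(t)\ge c,\qquad p_{l,n}(t)\ge p_{l,m}(t)\,p_{m,n}(t)\quad(l\le m\le n).
\end{equation}
So a bounded change of $m$ or $n$ modifies $p_{m,n}$ by a bounded factor.

\subsection{Perturbing the modulus}

Let $a=\frac12\min(h,1-h)$ and $v_q(r)=\min(2^qr,2^{-q}/r)^a$ for $q\in\Z$. Admissibility gives
\begin{equation}\label{eq:v}
\begin{aligned}
2^{m(1-h)}r&\le A\,\omega(r)v_m(r)&&\text{if }r\le2^{-m},\\
2^{-nh}&\le A\,\omega(r)v_n(r)&&\text{if }r\ge2^{-n},\\
\omega(r')&\le\omega(r)(1+Cv_n(r))&&\text{if }r\ge2^{1-n},\ |r-r'|\le2^{-n}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{lem:slack}
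There is $\delta\in(0,\frac14]$ such that, for all $t,m,n,q$ and all finite families $K_i\ge0$,
\begin{gather*}
p_{m,n}\big(t,\omega(1-\delta v_q)\big)\ge c\,p_{m,n}(t,\omega),\\
p_{m,n}\Big(t,\omega\big(1+\textstyle\sum_iK_iv_i\big)\Big)\le e^{C\sum_iK_i}\,p_{m,n}(t,\omega).
\end{gather*}
\end{Lemma}

\begin{proof}
Take a smooth $\chi\ge0$ supported in $\{\frac12\le|s|\le2\}$ with $\sum_{i\in\Z}\chi(2^is)=1$ for $s\ne0$. For $m\le i\le n$, let $\ell_i=\lceil C_1\log(2+|i-q|)\rceil$ and
\[
P_i=\sum_{\mu:\,j\le i+\ell_i}\xi_\mu(e_\mu-e_\mu(t)).
\]
By \eqref{eq:d}, the weights $w=w_{t,q}$ and $w_{t,i}$ differ by a factor at most $1+|i-q|$. If $N_{t,q}\le R_0$ and $\chi_{t,i}(s)\ne0$, then \eqref{eq:s1} gives
\[
|F(s)-F(t)-P_i(s)|\le C(1+|i-q|)(1+\ell_i)2^{-(i+\ell_i)h}\le\tfrac12\omega(|s-t|),
\]
provided that $C_1$ is large. Set $\eps_i=\eps2^{-a|i-q|}$ and $T\xi=-\sum_{i=m}^n\eps_i\,e^*(\chi_{t,i}P_i)$. By Lemma \ref{lem:cutoff},
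\[
\|T\|_w\le C\sum_i\eps_i(1+|i-q|)^2\,8^{\ell_i}\le C\eps,
\]
and we fix $\eps\le1$ so that this is at most $\frac12$.

Let $G=F_{\xi+T\xi}$ and $r=|s-t|\in[2^{-n},2^{-m}]$. The number $\eps(s)=\sum_i\eps_i\chi_{t,i}(s)$ lies in $[\frac\eps2v_q(r),1]$, and
\[
G(s)-G(t)=(1-\eps(s))(F(s)-F(t))+\sum_i\eps_i\chi_{t,i}(s)\big(F(s)-F(t)-P_i(s)\big).
\]
On $\cA_{m,n}(t)\cap\{N_{t,q}\le R_0\}$, we obtain $\Delta G(t,r)\le(1-\frac\eps4v_q(r))\omega(r)$. This event has probability at least $p_{m,n}(t)/2$, so Lemma \ref{lem:change} gives the first inequality with $\delta=\eps/4$.

Let $K=\sum K_i>0$ and $v=\sum K_iv_i/K$. By log-concavity, the first inequality also holds with $v$ in place of $v_q$. Since
\[
\omega=\tfrac K{K+\delta}\,\omega(1-\delta v)+\tfrac\delta{K+\delta}\,\omega(1+Kv),
\]
log-concavity then yields the second one.
\end{proof}

\subsection{Independence up to constants}

\begin{Prop}\label{prop:quasi}
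Let $l\le m\le n$ and $k\in\Z$. Then
\begin{enumerate}
\item[(i)] $p_{l,n}(t)\asymp p_{l,m}(t)p_{m,n}(t)$ and $p_{m,n}(t+k2^{-m})\asymp p_{m,n}(t)$;
\item[(ii)] $p_n(t')\asymp p_n(t)$ if $|t-t'|\le2^{-n}$;
\item[(iii)] $\PP(\cA_{0,n}(s)\cap\cA_{0,n}(t))\le C\,\cK_\omega(s,t)\,p_n(s)p_n(t)$ if $|s-t|\le1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $F^\circ$ be the part of the series $F$ indexed by $\Lambda_{t,m}\setminus\Lambda_{t,n}$. If $N_{t,m}$ and $N_{t,n}$ are at most $R_0$, then \eqref{eq:s3}, \eqref{eq:s4} and \eqref{eq:v} give
\[
\Delta(F-F^\circ)(t,r)\le K\omega(r)(v_m+v_n)(r),\qquad2^{-n}\le r\le2^{-m},
\]
for a constant $K$. Let $\cA^\circ_{m,n}(t)$ be defined like $\cA_{m,n}(t)$, with $F^\circ$ and the modulus $\omega(1+Kv_m+Kv_n)$. Under the same bounds on $N_{t,m}$ and $N_{t,n}$, the event $\cA_{m,n}(t)$ implies $\cA^\circ_{m,n}(t)$, which in turn implies $\cA_{m,n}(t,\omega(1+2Kv_m+2Kv_n))$. By Royen's inequality and Lemma \ref{lem:slack},
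\[
\PP(\cA^\circ_{m,n}(t))\asymp p_{m,n}(t).
\]
The left side is $2^{-m}$-periodic in $t$, which proves the second part of (i).

Consider now at most three triples $(t_i,m_i,n_i)$ whose sets $\Lambda_{t_i,m_i}\setminus\Lambda_{t_i,n_i}$ are disjoint. The events $\cA^\circ$ are independent, so the same argument gives
\begin{equation}\label{eq:prod}
\PP\Big(\bigcap_i\cA_{m_i,n_i}(t_i)\Big)\le C\prod_i\PP(\cA^\circ_{m_i,n_i}(t_i))\le C\prod_ip_{m_i,n_i}(t_i).
\end{equation}
Together with \eqref{eq:super}, this completes (i).

For (ii), let $n\ge1$. By \eqref{eq:s2} and \eqref{eq:v}, the event $\cA_{-1,n}(t)\cap\{N_{t,n}\le R_0\}$ is included in $\cA_{0,n-1}(t',\omega(1+Cv_n))$. Lemma \ref{lem:slack} and \eqref{eq:super} give $p_n(t)\le Cp_n(t')$.

For (iii), let $2^{1-m}<|s-t|\le2^{2-m}$. If $m\le n$, the sets $\Lambda_{s,m}$ and $\Lambda_{t,m}$ are disjoint subsets of $\Lambda_{t,m-3}$. So \eqref{eq:prod} bounds the probability by
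\[
Cp_{m-3}(t)\,p_{m,n}(t)\,p_{m,n}(s)\le Cp_n(s)p_n(t)/p_{m-3}(t).
\]
If $m>n$ or $s=t$, we bound it by $p_n(s)$ and use $\cK_\omega(s,t)\ge c/p_n(t)$.
\end{proof}

\subsection{The moduli $\theta r^h$}

\begin{Lemma}\label{lem:theta}
There are positive functions $\underline\kappa,\overline\kappa$, with $\underline\kappa(\theta)\to\infty$ as $\theta\to0$ and $\overline\kappa(\theta)\to0$ as $\theta\to\infty$, such that for all $t$ and $m<n$,
\[
2^{-\overline\kappa(\theta)(n-m)}\le p_{m,n}(t,\theta r^h)\le2^{-\underline\kappa(\theta)(n-m)}.
\]
Moreover, locally uniformly in $\theta$ and for $0\le\eps\le1$,
\begin{equation}\label{eq:slope}
2^{c\eps(n-m)}\le\frac{p_{m,n}(t,(\theta+\eps)r^h)}{p_{m,n}(t,\theta r^h)}\le2^{C\eps(n-m)}.
\end{equation}
\end{Lemma}

\begin{proof}
The lower bound follows from \eqref{eq:super}. By \eqref{eq:s2} and Lemma \ref{lem:N}, $p_{n,n+1}\to1$ uniformly as $\theta\to\infty$.

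For the upper bound, fix $\sigma\in(0,\frac13]$ and a large $\ell$. For $m\le i<n$, let $\lambda_i$ be an index of level $i+\ell$ whose position is closest to $t+\frac342^{-i}$. By biorthogonality, $\xi_{\lambda_i}=e^*_{\lambda_i}(F-F(t))$. Split this integral as $Z_i+Z_i'$, where $Z_i$ is the part over $[t+2^{-i-1},t+2^{-i}]$. By \eqref{eq:s2}, $F(s)-F(t)$ has standard deviation at most $C|s-t|^h$. So $Z_i'$ has standard deviation at most
\[
C\int_{|s|\ge2^{\ell-3}}|s|^h|\widetilde\psi(s)|\,ds,
\]
and we choose $\ell$ so that this is at most $\sigma$. On $\cA_{m,n}(t,\theta r^h)$, we have $|Z_i|\le K:=\theta2^{h\ell}\|\widetilde\psi\|_1$. Intersecting with the events $\{|Z_i'|\le K\}$ and using Royen's inequality, we get, for a standard normal variable $Z$,
\[
p_{m,n}(t,\theta r^h)\le\big(\PP(|Z|\le2K)/\PP(|Z|\le K/\sigma)\big)^{n-m}.
\]
The ratio is smaller than $1$ and tends to $2\sigma$ as $\theta\to0$. As $\sigma$ is arbitrary, this gives $\underline\kappa$.

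Finally, $\theta\mapsto-(n-m)^{-1}\log_2p_{m,n}(t,\theta r^h)$ is convex and lies between $\underline\kappa$ and $\overline\kappa$. On a compact interval $[\theta_0,\theta_1]$, its slopes lie between its mean slopes on $[\theta_0/2,\theta_0]$ and on $[\theta_1,\theta_2]$, where $\theta_2>\theta_1$ is chosen with $\overline\kappa(\theta_2)<\underline\kappa(\theta_1)$. They are therefore in an interval $[-C,-c]$, which is \eqref{eq:slope}.
\end{proof}

\section{Slow behavior at random points}\label{sec:random}

For a $\sigma$-compact set $E$, let $y(E)=\PP(S_\omega\cap E\ne\emptyset)$. This event is not convex, so Royen's inequality no longer applies to it. We compare it with a local event.

A \emph{cell} of generation $n\ge2$ is an interval $J=[t,t+2^{-n})$ with $t\in\R$. For $E\subset J$, let $H_R(E,J)$ be the set of sequences $x$ such that $N_{t,n}(x)\le R$ and, for some $s\in E$,
\[
\Delta F_x(s,r)\le\omega(r)\quad\text{for all }r\le3\cdot2^{-n}.
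\]
We put $z_R(E,J)=\PP(\xi\in H_R(E,J))$. No constant below depends on $E$. We fix a smooth $\chi$ supported in $[-5,5]$ and equal to $1$ on $[-4,4]$, and an integer $L$ so large that the third sum of Lemma \ref{lem:cutoff} is at most $\frac18$.

\subsection{Cutting}

\begin{Lemma}\label{lem:cut}
Let $E\subset J=[t,t+2^{-n})$, $R\ge R_0$, $\ell\ge0$ and $\Phi=\sum_{i=n-\ell}^{n-1}N_{t,i}$. For $u\ge0$,
\[
\PP(S_\omega\cap E\ne\emptyset,\ N_{t,n}\le R,\ \Phi\ge u)\le C_R\,C_0^\ell e^{-u/8}\,p_n(t)\,z_{2R}(E,J).
\]
\end{Lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$, and let $\Lambda'=\Lambda_{t,n-L}$. Let $\eta$ be equal to $\xi'$ on $\Lambda'$ and to $\xi$ elsewhere, and let $\zeta$ be equal to $\xi$ on $\Lambda'$ and to $\xi'$ elsewhere. Then $\eta$ and $\zeta$ are independent standard Gaussian sequences. With $g_\mu$ as in Lemma \ref{lem:cutoff}, set
\[
\zeta'=\zeta+\sum_{\mu\notin\Lambda'}(\eta_\mu-\zeta_\mu)\,e^*(g_\mu).
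\]
The map $(\eta,\zeta)\mapsto(\eta,\zeta')$ is of the form $\mathrm{Id}+T$ with $\|T\|_w\le\frac12$, for the weight $w_{t,n}$ on both copies of $\Lambda$.

Assume that $\xi$ is in the event of the statement, and that $N_{t,n}(\xi')\le R$. The second condition costs a factor at most $2$. Then $N_{t,n}(\eta)$ and $N_{t,n}(\zeta)$ are at most $R$, and we make three observations.

First, up to a constant, $F_{\zeta'}=F_\zeta+\chi_{t,n}(F_{\xi-\zeta}-F_{\xi-\zeta}(t))$. So $F_{\zeta'}-F_\xi$ is constant where $\chi_{t,n}=1$. As $|\zeta'-\zeta|\le R/2$, we get $\zeta'\in H_{2R}(E,J)$.

Second, $F_\eta-F_\xi$ has oscillation at most $C_R2^{-nh}$ on $\R$ by \eqref{eq:s3}, and so has $F_\xi$ on $J$ by \eqref{eq:s2}. Since $J$ contains a point of $S_\omega$, \eqref{eq:v} shows that $\eta$ realizes the event $\cA=\cA_{1,n-1}(t,\omega(1+C_Rv_n))$.

Third, for $\lambda\in\Lambda'$ and $i\le n$, we have $d_{t,n}(\lambda)-d_{t,i}(\lambda)\le2L-(n-i)$. Hence $N_{t,i}(\xi)\le N_{t,i}(\eta)+(R+2L-n+i)_+$, and $\Phi(\eta)>u-C_R$.

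By Lemma \ref{lem:change}, the probability to be estimated is at most
\[
C_R'\,\PP(\cA\cap\{\Phi>u-C_R\})\,z_{2R}(E,J).
\]
Royen's inequality, applied to $\cA$ and $\{\Phi\le u-C_R\}$, bounds the middle factor by $\PP(\cA)\PP(\Phi>u-C_R)$. We conclude with Lemmata \ref{lem:slack} and \ref{lem:N}.
\end{proof}

\subsection{Gluing}

\begin{Lemma}\label{lem:glue}
Let $R\ge R_0$ and $E_i\subset J_i=[t_i,t_i+2^{-n})$ for $i=1,2$. Then
\[
y(E_1)\ge c_R\,p_n(t_1)\,z_R(E_1,J_1).
\]
Moreover, there is $D=D(R)\ge1$ such that, if $D\le2^n|t_1-t_2|\le D'$,
\[
\PP(S_\omega\text{ meets }E_1\text{ and }E_2)\ge c_{R,D'}\,p_n(t_1)\,z_R(E_1,J_1)\,z_R(E_2,J_2).
\]
\end{Lemma}

\begin{proof}
We prove the second inequality. For the first, omit everything that carries the index $2$ and take $D'=1$. By scaling, we may assume that the cells have length $1$. The condition defining $S_\omega$ then concerns $r\le2^n$, and $p_n(t_1)$ becomes $p_{-n,0}(t_1)$. We take $D>2^{L+1}+10$, so that the sets $\Lambda^i=\Lambda_{t_i,-L}$ are disjoint, as are the supports of the $\chi_{t_i,0}$. Let $q$ be a large integer, chosen below in terms of $R$ and $D'$, with $2^q\ge2D'+4$.

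\emph{Step 1: assembling three paths.} Let $\xi^0,\xi^1,\xi^2$ be independent copies of $\xi$. Let $\Omega_0$ be the event that $\xi^i\in H_R(E_i,J_i)$ for $i=1,2$, that $N_{t_1,0}(\xi^0)\le R$, and that $\xi^0$ realizes $\cA_{-n-q-1,-q}(t_1,\omega(1-\delta v_{-q}))$. By Lemma \ref{lem:slack} and \eqref{eq:super},
\begin{equation}\label{eq:Om}
\PP(\Omega_0)\ge c_q\,p_{-n,0}(t_1)\,z_R(E_1,J_1)\,z_R(E_2,J_2).
\end{equation}
Let $\eta$ be equal to $\xi^i$ on $\Lambda^i$, for $i=1,2$, and to $\xi^0$ elsewhere. Set
\[
\eta'=\eta+\sum_{i=1}^2\sum_{\mu\notin\Lambda^i}(\xi^i_\mu-\eta_\mu)\,e^*\big(\chi_{t_i,0}(e_\mu-e_\mu(t_i))\big).
\]
The sequence $\eta$ is a subfamily of the coordinates of $(\xi^0,\xi^1,\xi^2)$. Replacing it by $\eta'$ is a map $\mathrm{Id}+T$ with $\|T\|_w\le\frac12$, for the weight $w=\min(w_{t_1,0},w_{t_2,0})$. On $\Omega_0$, the three sequences are bounded by $C_{R,D'}w$, and the function $G=F_{\eta'}-F_{\eta'}(t_1)$ has the following properties.
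\begin{enumerate}
\item[(G1)] $G-F_{\xi^i}$ is constant on $[t_i-4,t_i+4]$, for $i=1,2$.
\item[(G2)] $G-F_{\xi^0}$ has oscillation at most $C_1=C_1(R,D')$ on $\R$, by \eqref{eq:s2} and \eqref{eq:s3}.
\item[(G3)] $G(t_1+\cdot)$ lies in a compact subset of $C([-2^{q+1},2^{q+1}])$ which depends only on $R,D',q$, by \eqref{eq:s2} at the scale $-q-1$.
\end{enumerate}

\emph{Step 2: a correction from a finite list.} On $\Omega_0$, let $s_i\in E_i$ be a point given by the definition of $H_R$. By (G3), we can pick a smooth function $g_*$ and numbers $c_1,c_2$ from deterministic finite lists so that
\[
|G-g_*|\le\tfrac1{2A}\ \text{ on }[t_1-2^{q+1},t_1+2^{q+1}],\qquad|G(s_i)-c_i|\le\tfrac1{2A}.
\]
The sizes of the lists, and the $C^2$ norms of their elements, are bounded in terms of $R,D',q$.

Fix smooth functions $\varphi_0,\varphi_1,\varphi_2$ with values in $[0,1]$, which are translates of fixed profiles, as follows. For $i=1,2$, $\varphi_i$ is equal to $1$ on $[t_i-1,t_i+2]$ and is supported in $[t_i-2,t_i+3]$. The function $\varphi_0$ vanishes for $|s-t_1|\le2^q$ and is equal to $1$ for $|s-t_1|\ge2^{q+1}$. Put $\varphi_*=1-\varphi_0-\varphi_1-\varphi_2\ge0$ and $g=\varphi_*g_*+c_1\varphi_1+c_2\varphi_2$. Then
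\[
G-g=\varphi_0G+\varphi_*(G-g_*)+\varphi_1(G-c_1)+\varphi_2(G-c_2).
\]

\emph{Step 3: both points are slow for $G-g$.} Fix $i\in\{1,2\}$, let $i'$ be the other index, and put $\eps_i=(G-g)(s_i)=G(s_i)-c_i$. Let $r=|s-s_i|\le2^n$, with $s>s_i$ in the one-sided convention. The increment $(G-g)(s)-\eps_i$ is a convex combination of four numbers. We check that each number with a positive weight is at most $\omega(r)$ in absolute value.
\begin{itemize}
\item If $\varphi_i(s)>0$, the number is $G(s)-G(s_i)$ and $r\le3$. We use (G1).
\item If $\varphi_*(s)>0$, then $r\ge1$ and $|G(s)-g_*(s)-\eps_i|\le1/A\le\omega(r)$.
\item If $\varphi_{i'}(s)>0$, then $r\ge D-4$. By (G1) and \eqref{eq:s2}, $|G(s)-c_{i'}-\eps_i|\le CR+1$. This is at most $\omega(r)$ if $D$ is large in terms of $R$.
\item If $\varphi_0(s)>0$, then $r_1=|s-t_1|$ lies in $[2^q,2^{n+q+1}]$, and $s$ is on the same side of $t_1$ as of $s_i$. By (G2),
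\[
|G(s)-\eps_i|\le\omega(r_1)\big(1-\delta2^{aq}r_1^{-a}\big)+C_1+1.
\]
Since $|r-r_1|\le D'+1$, both $C_1+1$ and $|\omega(r)-\omega(r_1)|$ are at most $C_2\,\omega(r_1)r_1^{-a}$, with $C_2=C_2(R,D')$. We choose $q$ with $\delta2^{aq}\ge2C_2$.
\end{itemize}

Up to a constant, $G-g=F_{\eta'-e^*(g)}$. So on $\Omega_0$, for some $g$ in a deterministic list of bounded size, the set $S_\omega$ of the sequence $\eta'-e^*(g)$ meets $E_1$ and $E_2$. By Lemma \ref{lem:cutoff}, $|g|_{t_1,0}\le C_{R,D'}$. Applying Lemma \ref{lem:change} to each $g$ gives $\PP(\Omega_0)\le C_{R,D'}\PP(S_\omega\text{ meets }E_1\text{ and }E_2)$. We conclude with \eqref{eq:Om}.
\end{proof}

\subsection{Two distant cells}

\begin{Prop}\label{prop:two}
There is $D\ge1$ with the following property. Let $E_i\subset[t_i,t_i+2^{-n})$ be $\sigma$-compact, with $n\ge2$. Then $y(E_1)\le Cp_n(t_1)$, and if $D\le2^n|t_1-t_2|\le24D$,
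\[
\PP(S_\omega\text{ meets }E_1\text{ and }E_2)\ge c\,\frac{y(E_1)\,y(E_2)}{p_n(t_1)}.
\]
\end{Prop}

\begin{proof}
By Lemma \ref{lem:glue} and Proposition \ref{prop:quasi}(ii), it is enough to find $R_1$ such that
\begin{equation}\label{eq:sep}
y(E)\le Cp_n(t)\,z_{R_1}(E,J)\qquad\text{whenever }E\subset J=[t,t+2^{-n}).
\end{equation}
Fix $R\ge R_0$ with $C_0e^{-(R-2)/8}\le\frac14$. Call a cell $[t',t'+2^{-n'})$ \emph{good} if $N_{t',n'}\le R$. Consider the subcells of $J$ obtained by successive halving, and let $J'=[t',t'+2^{-n-\ell})$ be one of them. If none of its $\ell$ ancestors is good, then \eqref{eq:d} gives
\[
\Phi_{J'}:=\sum_{i=n}^{n+\ell-1}N_{t',i}\ge(R-2)\ell .
\]
By Lemma \ref{lem:N}, this happens for some $J'$ of depth $\ell$ with probability at most $2^{-\ell}$. So, almost surely, every point of $J$ lies in a first good subcell. If that subcell has depth $\ell$, then $N_{t,n}\le R+\ell+2$ by \eqref{eq:d}.

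We apply Lemma \ref{lem:cut} to this first good subcell, and then the first part of Lemma \ref{lem:glue}:
\begin{align*}
\PP(S_\omega\cap E\ne\emptyset,\ N_{t,n}>R+\ell_0+2)&\le C_R\sum_{\ell>\ell_0}4^{-\ell}\sum_{J'\text{ of depth }\ell}p_{n+\ell}(t')\,z_{2R}(E\cap J',J')\\
&\le C_R'\sum_{\ell>\ell_0}2^{-\ell}\,y(E).
\end{align*}
Choose $\ell_0$ so that the right side is at most $y(E)/2$. Then
\[
y(E)\le2\,\PP(S_\omega\cap E\ne\emptyset,\ N_{t,n}\le R+\ell_0+2),
\]
and Lemma \ref{lem:cut} with $\ell=u=0$ gives \eqref{eq:sep} with $R_1=2(R+\ell_0+2)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

For an interval $I$ with $2^{-n-1}<|I|\le2^{-n}$ and left endpoint $t$, put $p(I)=p_n(t)$. By \eqref{eq:super} and Proposition \ref{prop:quasi}(ii), $p(I)\asymp p_m(s)$ if $2^{-m}\asymp|I|$ and $s$ is within $C|I|$ of $I$. In particular, $p(I')\le Cp(I)$ if $I'\subset I$.

\begin{proof}[Proof of Theorem \ref{thm:cap}]
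\emph{Lower bound.} Let $\nu$ be a probability measure on $E$, and let
\begin{equation}\label{eq:W}
W_n(dt)=\mathbf 1_{\cA_{0,n}(t)}\,p_n(t)^{-1}\nu(dt).
\end{equation}
The mass of $W_n$ has mean $1$. By Proposition \ref{prop:quasi}(iii), its second moment is at most $C\iint\cK_\omega\,d\nu\,d\nu$. So $\PP(W_n\ne0)\ge c/\iint\cK_\omega\,d\nu\,d\nu$. The closed sets $\{t:\cA_{0,n}(t)\text{ occurs}\}$ decrease to $S_\omega$, and compactness gives the lower bound.

\emph{Upper bound.} Assume that $y(E)>0$, and write $Y(I)=y(E\cap I)$. We first split any interval $I$ with $|I|\le1$ into two intervals $I',I''$, of lengths $|I|/3$ and $2|I|/3$ in some order, so that
\begin{equation}\label{eq:split}
Y(I')+Y(I'')-Y(I)\ge c\,Y(I')Y(I'')/p(I).
\end{equation}
Choose $n$ with $12D\le2^n|I|<24D$, and cover $I$ by at most $24D+1$ consecutive cells of generation $n$ with left endpoints in $\overline I$. Proposition \ref{prop:two} already gives $Y(I)\le Cp(I)$. Let $J_1$ be a cell which maximizes $Y(I\cap J_1)$. One of the two trisection points of $I$ is at distance at least $|I|/6\ge2D2^{-n}$ from the left endpoint of $J_1$. We split $I$ there, and call $I'$ the part containing $I\cap J_1$. Cover $I''$ in the same way by cells of generation $n$, and let $J_2$ maximize $Y(I''\cap J_2)$. Then $Y(I\cap J_1)\ge cY(I')$ and $Y(I''\cap J_2)\ge cY(I'')$. The left side of \eqref{eq:split} is the probability that $S_\omega$ meets both $E\cap I'$ and $E\cap I''$. So \eqref{eq:split} follows from Proposition \ref{prop:two}.

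Starting from a closed interval of length $1$ containing $E$, we iterate this splitting and obtain a binary tree of intervals. Define a probability measure $\pi$ on its branches by sharing the mass $\pi(I)$ between $I'$ and $I''$ in proportion to $Y(I')$ and $Y(I'')$. Let $\pi(I)>0$ and $\Sigma=Y(I')+Y(I'')$. From $1/Y(I)\ge1/\Sigma+(\Sigma-Y(I))/\Sigma^2$ and \eqref{eq:split}, we get
\[
\frac{\pi(I)^2}{Y(I)}\ge\frac{\pi(I')^2}{Y(I')}+\frac{\pi(I'')^2}{Y(I'')}+c\,\frac{\pi(I')\pi(I'')}{p(I)},
\]
where terms of zero mass are omitted. Summing down to depth $Q$, and using $Y(I)\le Cp(I)$ at that depth, gives
\[
\sum_{\text{depth}<Q}\frac{\pi(I')\pi(I'')}{p(I)}+\sum_{\text{depth}=Q}\frac{\pi(I)^2}{p(I)}\le\frac C{y(E)}.
\]
For two branches, let $\cK^*$ be the supremum of $1/p(I)$ over their common intervals. Letting $Q\to\infty$, monotone convergence gives $\iint\cK^*\,d\pi\,d\pi\le C/y(E)$.

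Each branch converges to a point, which lies in $E$ for $\pi$-almost every branch. Let $\nu$ be the image of $\pi$. For $u>0$, let $\mathcal I_u$ be the family of maximal intervals of the tree with $1/p(I)>u$, so that $(\pi\otimes\pi)(\cK^*>u)=\sum_{I\in\mathcal I_u}\pi(I)^2$. We claim that, for a large constant $C_1$,
\begin{equation}\label{eq:layer}
(\nu\otimes\nu)(\cK_\omega>C_1u)\le3\sum_{I\in\mathcal I_u}\pi(I)^2.
\end{equation}
If $u<1$, then $\mathcal I_u$ consists of the root and this is clear. Let $u\ge1$, and let two branches end at points $s,t$ with $\cK_\omega(s,t)>C_1u$. There is $n\ge1$ with $|s-t|<2^{-n}$ and $1/p_n(t)>C_1u$. Every branch ending between $s$ and $t$ contains an interval $I$ with $2^{-n}\le|I|\le3\cdot2^{-n}$, and $1/p(I)>u$ if $C_1$ is large. Such a branch thus passes through a member of $\mathcal I_u$ longer than $|s-t|$. The members containing our two branches are therefore equal or adjacent, since no such member fits in a gap between them. This proves \eqref{eq:layer}. Integrating in $u$ gives $\iint\cK_\omega\,d\nu\,d\nu\le C/y(E)$, which is the upper bound.

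\emph{The sets $U_\omega(X)$.} For $K\ge-\delta$, the modulus $\omega^K=\omega(1+Kv_0)$ is admissible. By Lemma \ref{lem:slack}, $p_n(t,\omega^K)\asymp p_n(t,\omega)$ with constants depending on $K$, so the two capacities are comparable. Recall that $X-F$ is $C^1$, and note that $\omega(r)v_0(r)\ge r^{h+a}/A$ on $(0,1]$, with $h+a<1$. Hence
\begin{equation}\label{eq:incl}
U_\omega(X)\subset\bigcup_{K\ge1}S_{\omega^K},
\end{equation}
which settles the case of zero capacity. If the capacity is positive, consider the event that, for some $t\in E$ and some $K$, we have $\Delta F(t,r)\le\omega^{-\delta}(r)+Kr$ for all $r\le1$. It has positive probability by the lower bound. It is a tail event of $\xi$, so it is almost sure. Any such $t$ belongs to $U_\omega(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
By Proposition \ref{prop:quasi}, the sum of $p(I)$ over the dyadic intervals of length $2^{-n}$ in $[l,l+1)$, $l\in\Z$, is comparable to $M_n$. For such an interval $I$ and $N\ge n\ge0$, the same proposition gives
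\begin{equation}\label{eq:gibbs}
\int_Ip_N\asymp p(I)\int_0^{2^{-n}}p_{n,N},\qquad\text{hence}\qquad\int_Ip_N\asymp\frac{p(I)}{M_n}\int_0^1p_N .
\end{equation}

\emph{The exponent.} For $\omega=\theta r^h$, scaling gives $p_{n,N}(t)=p_{N-n}(2^nt)$. Summing the first relation in \eqref{eq:gibbs} over $I\subset[0,1)$, we get $M_N\asymp M_nM_{N-n}$, locally uniformly in $\theta$. Fekete's lemma, applied in both directions, provides $\kappa(\theta)$ with $M_n\asymp2^{n(1-\kappa(\theta))}$. By Lemma \ref{lem:theta}, $\kappa$ is a continuous decreasing bijection of $(0,\infty)$.

\emph{Proof of (b).} Fix a dyadic interval $I_0$ of length at most $\frac12$. Let $\nu$ be a weak limit point of the probability measures proportional to $\mathbf 1_{I_0}p_N\,dt$. By \eqref{eq:gibbs}, $\nu((t-2^{-n},t+2^{-n}))\le C_{I_0}p_n(t)/M_n$. For $\gamma\ge0$, it follows that
\begin{equation}\label{eq:energy}
\iint|s-t|^{-\gamma}\cK_\omega(s,t)\,\nu(ds)\nu(dt)\le C\sum_{n\ge0}\frac{2^{\gamma n}}{M_n}.
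\end{equation}
With $\gamma=0$, Theorem \ref{thm:cap} gives the convergent case.

Conversely, since $\omega=O(r^h)$, Lemma \ref{lem:theta} and Proposition \ref{prop:quasi}(i) give $p_n\le C2^{-c(n-m)}p_m$ for $0\le m\le n$. So $\cK_\omega(s,t)\ge c\sum_{n\ge0}\mathbf 1_{|s-t|<2^{-n}}/p_n(t)$. For any probability measure $\nu$ on $[l,l+1]$, the Cauchy--Schwarz inequality yields
\[
\iint\cK_\omega\,d\nu\,d\nu\ge c\sum_{n\ge0}\ \sum_{I\text{ dyadic},\,|I|=2^{-n}}\frac{\nu(I)^2}{p(I)}\ge c\sum_{n\ge0}\frac1{M_n}.
\]
If the series diverges, the capacity is zero and $U_\omega(X)$ is empty. This applies to $\theta_cr^h$, for which $M_n\asymp1$.

\emph{Proof of (c).} We show that, for $n\ge2$ and with $c,C$ depending on $\theta$ but not on $b$,
\begin{equation}\label{eq:poly}
c_b\,n^{cb-C}\le\frac{M_n(\omega_{\theta,b})}{M_n(\theta r^h)}\le n^{Cb}.
\end{equation}
On $[2^{-n},1]$, we have $\omega_{\theta,b}\le\theta r^h\big(1+Cb\sum_{q=0}^nv_q/(1+q)\big)$, so the upper bound follows from Lemma \ref{lem:slack}. For the lower bound, cut $[0,n]$ at the powers of $2$. On the range of $r$ corresponding to the block $[2^i,2^{i+1}]$, we have $\omega_{\theta,b}\ge(\theta+b2^{-i-2})r^h$. By \eqref{eq:slope}, each complete block with $2^{i+2}\ge b$ gains a factor $2^{cb/4}$ over the modulus $\theta r^h$. Splitting into blocks loses nothing by \eqref{eq:super}, and reassembling them for $\theta r^h$ loses a constant per block by Proposition \ref{prop:quasi}(i). This proves \eqref{eq:poly}. At $\theta=\theta_c$, the series in (b) therefore diverges for small $b$ and converges for large $b$. Monotonicity in $b$ gives (c).

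\emph{Proof of (a).} We have $\Theta_X=\Theta_F$, and $U_{\theta_cr^h}(F)=\emptyset$ gives $\Theta_F\ge\theta_c$ everywhere. Let $\theta'>\theta\ge\theta_c$ and $\omega=\theta'r^h$. By Proposition \ref{prop:two}, the expected number of dyadic intervals of length $2^{-n}$ in $[l,l+1)$ which meet $S_{\omega^K}$ is $O(2^{n(1-\kappa(\theta'))})$. By \eqref{eq:incl} and the continuity of $\kappa$, almost surely,
\begin{equation}\label{eq:dim}
\dim_H\{\Theta_F\le\theta\}\le1-\kappa(\theta)\qquad\text{for all }\theta\ge\theta_c.
\end{equation}

Now fix $\theta\ge\theta_c$ and put $\gamma=1-\kappa(\theta)$. By \eqref{eq:poly}, the series in \eqref{eq:energy} converges for $\omega=\omega_{\theta,b}$ with $b$ large. With the corresponding $\nu$, Proposition \ref{prop:quasi}(iii) shows that the measures \eqref{eq:W} satisfy
\[
\sup_n\EE\iint|s-t|^{-\gamma}\,W_n(ds)W_n(dt)<\infty .
\]
By the Paley--Zygmund and Markov inequalities, with positive probability, infinitely many $W_n$ have mass at least $\frac12$ and $\gamma$-energy below a fixed constant. After normalization, a weak limit is a probability measure of finite $\gamma$-energy carried by $S_\omega\cap\overline{I_0}\subset\{\Theta_F\le\theta\}$.

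The existence of such a measure on $\{\Theta_F\le\theta\}\cap\overline{I_0}$ is an analytic event, invariant under a change of finitely many $\xi_\lambda$. It therefore has probability one. This measure does not charge sets of dimension less than $\gamma$. The set $\{\Theta_F<\theta\}$ is empty if $\theta=\theta_c$, and otherwise it is a countable union of such sets by \eqref{eq:dim}. So the measure is carried by $\{\Theta_F=\theta\}\cap\overline{I_0}$, which is thus non-empty and of dimension $\gamma$. There are countably many $I_0$, and (a) follows.
\end{proof}

\section{Application to the fractional Brownian motion}\label{sec:fbm}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
The increments of $B_h$ are stationary, so $p_n$ does not depend on $t$ and $M_n=2^np_n$. Hence $p_n(t,\theta r^h)\asymp2^{-n\kappa(\theta)}$, and $\kappa$ is convex by log-concavity. Moreover, $\cK_{\theta r^h}(s,t)\asymp|s-t|^{-\kappa(\theta)}$ for $|s-t|\le1$, which gives the first part of (a). By Frostman's theorem \cite[Chapter 8]{Ma}, the capacity of $E$ for this kernel is positive if $\kappa(\theta)<\dim_HE$, and zero if $\kappa(\theta)>\dim_HE$. The second part of (a) follows from Theorem \ref{thm:cap}.

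For (b), we may assume $b>0$. Put $\tau=|\kappa_+'(\theta_c)|>0$ and $\eps_i=b/(1+i\log2)$. For $\vartheta=(\theta_0,\dots,\theta_{n-1})$, let
\[
P(\vartheta)=\PP\Big(\bigcap_{i=0}^{n-1}\cA_{i,i+1}(0,\theta_ir^h)\Big).
\]
This function is log-concave. By scaling and Royen's inequality, it is supermultiplicative under concatenation. The probability $p_n(0,\omega_{\theta_c,b})$ lies between the values of $P$ at $(\theta_c+\eps_{i+1})_{i<n}$ and at $(\theta_c+\eps_i)_{i<n}$.

\emph{Upper bound.} Extend $\vartheta$ periodically, and let $\bar\theta$ be its mean. Any window of length $nN$ is contained in $N+1$ periods, so its probability is at least $P(\vartheta)^{N+1}$. The average of $n$ successive windows is the constant sequence $\bar\theta$. By log-concavity, $p_{nN}(0,\bar\theta r^h)\ge P(\vartheta)^{N+1}$. Letting $N\to\infty$ and using the convexity of $\kappa$, we obtain for $\bar\theta\ge\theta_c$
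\[
\log_2P(\vartheta)\le-n\kappa(\bar\theta)\le-n+\tau\sum_{i<n}(\theta_i-\theta_c).
\]
Since $\sum_{i<n}\eps_i=b\log_2n+O(1)$, this gives $M_n(\omega_{\theta_c,b})\le Cn^{b\tau}$. The series of Theorem \ref{thm:slow}(b) thus diverges if $b\tau\le1$.

\emph{Lower bound.} For $k\ge1$, let $\alpha_k$ be proportional to $k^{-3/2}$ with $\sum\alpha_k=1$. Put $\sigma_k=(\eps_k-\eps_{k+1})/\alpha_k$, which tends to $0$. Then
\[
\theta_c+\eps_{i+1}=\sum_{k\ge1}\alpha_k\big(\theta_c+\sigma_k\mathbf 1_{i<k}\big).
\]
By supermultiplicativity, the sequence $(\theta_c+\sigma_k\mathbf 1_{i<k})_{i<n}$ satisfies
\[
\log_2P\ge-C-n+\min(k,n)\big(1-\kappa(\theta_c+\sigma_k)\big),
\]
and $1-\kappa(\theta_c+\sigma_k)=(\tau-o(1))\sigma_k$ as $k\to\infty$. Log-concavity now gives
\[
\log_2M_n(\omega_{\theta_c,b})\ge-C+\sum_{k\le n}(\tau-o(1))\,k(\eps_k-\eps_{k+1})=(b\tau-o(1))\log_2n .
\]
The series therefore converges if $b\tau>1$.
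\end{proof}

\end{document}
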